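\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\HK}{\mathcal{H}^{K}_{\mathcal{D}}}
\newcommand{\Hmon}{\mathcal{H}^{\mathrm{mon}}_{\widehat{\mathcal{D}}}}
\newcommand{\HBS}{\mathcal{H}_{\mathrm{BS}}}
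\newcommand{\BSBim}{\mathrm{BSBim}^{K}_{\mathcal{D}}}
\newcommand{\SBim}{\mathrm{SBim}^{K}_{\mathcal{D}}}
\newcommand{\DK}{\mathrm{DK}_{\mathrm{r}}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Universal Koszul duality via total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the universal Koszul duality of Eberhardt and Eteve. This is a monoidal equivalence, with integral coefficients, between the $K$-theoretic Hecke category of a Kac--Moody group and the universal monodromic Hecke category of the Langlands dual group.

A single recognition theorem identifies both categories with complexes of Soergel bimodules. Its main hypothesis is the existence of a module category of rank one. For $K$-motives this module is tautological. For monodromic sheaves we construct it by integrating over Lusztig's totally nonnegative monoid. Vanishing cycles, duality functors, rigidity and Bott--Samelson resolutions are not needed.
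\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Koszul duality \cite{Soe90,BGS96,BY13} exchanges equivariant sheaves on the flag variety of a Kac--Moody group $G$ with unipotently monodromic sheaves for the Langlands dual group $\widehat G$. Eberhardt--Eteve \cite{EE24} removed the restriction on the monodromy by replacing equivariant sheaves with $K$-motives. Their \emph{universal Koszul duality} is an equivalence
$$\HK\simeq\Hmon$$
which lives over the whole character ring $R$ of a maximal torus of $G$. Here $\Dd$ is the root datum of $G$, assumed to be free and of simply-connected type.

Following Soergel's strategy, they compare each side with a category of $R$-bimodules. The two comparisons are carried out separately, and each needs a good deal of geometry. In this article the comparison is made only once, by a formal argument. What remains of the geometry is the Bruhat decomposition, a few computations on $\PP^1$, and a classical identity from total positivity in rank two.

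\subsection{Abstract Hecke categories}
Both categories are generated by standard objects $\Delta_w$ indexed by the Weyl group. In Definition~\ref{def:hecke} we call a stable monoidal category with such generators an \emph{abstract Hecke category} if it satisfies four axioms. Informally, they ask for the braid relations, orthogonality to the unit, a quadratic relation and a module category of rank one. No bimodules appear in the axioms.

\begin{theorem*}[Theorem~\ref{thm:recognition}]
Every abstract Hecke category is monoidally equivalent to the category $\Ch^b(\BSBim)$ of bounded complexes of $K$-theory Bott--Samelson bimodules.
\end{theorem*}

The closest precedents are the proofs of the Erweiterungssatz and the Struktursatz in \cite{EE24}. From them we take the idea of reducing to morphisms out of the unit and then inducting along a costandard flag. There the reduction rests on the rigidity of the Hecke categories, which is proved using a second convolution product, a duality functor and \cite{BD13}. We run one more induction, along a standard flag. After that it suffices to know that the $\Delta_w$ are invertible. Other axioms for Hecke categories, serving another purpose, are used in \cite{LNVY26}.

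\subsection{$K$-theoretic Hecke category}
The category $\HK$ consists of $K$-motives on $B\bs G/B$, so it acts on $K$-motives on $\pt/B$.

\begin{theorem*}[Theorem~\ref{thm:K}]
With this action, $\HK$ is an abstract Hecke category.
\end{theorem*}

The only $K$-groups we use are those of $\PP^1$ and its two cells. In particular, we need neither the $K$-theory of Bott--Samelson varieties, computed in \cite{Ebe22}, nor the affine pavings of their fibers that are used in \cite{EE24}.

\subsection{Monodromic Hecke category}
The category $\Hmon$ has no tautological module of rank one. For \'etale sheaves one uses the Whittaker category, see \cite{BY13,LY20,DLYZ25}. In the Betti setting, \cite{EE24} uses a vanishing cycles functor due to Li--Nadler--Yun \cite{LNY23}. Its monoidality relies on the Thom--Sebastiani theorem and on work of Taylor \cite{Tay23}.

We use Lusztig's totally nonnegative monoid $Z\subset \widehat U^-$ instead \cite{Lus94}. For $A\in\Hmon$ and a locally constant complex $M$ on $\widehat T$, put
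$$(A\cdot M)(t)=\int_{z\in Z,\ t'\in\widehat T}A(tzt'^{-1})\otimes M(t')\,[\dim\widehat T],$$
where the integral denotes a $!$-pushforward. Since $Z$ meets every Bruhat cell in a single real cell, the action of $\Delta_w$ can be read off directly. Since $Z$ is a monoid, there is an associativity map. This map is invertible because a half-open interval has no compactly supported cohomology.

\begin{theorem*}[Theorem~\ref{thm:mon}]
With this action, $\Hmon$ is an abstract Hecke category.
\end{theorem*}

In one variable, computing vanishing cycles with a real half-line is classical, see \cite{GGM85}. We do not know of an earlier use of total positivity to construct Soergel's functor. The rank one statements in Section~\ref{sec:rankone} are due to Taylor \cite{Tay23} for field coefficients. We include proofs over $\Z$.

\subsection{Universal Koszul duality}
The three theorems together give the main result of \cite{EE24}, under the same hypotheses.

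\begin{theorem*}[Theorem~\ref{thm:main}]
There is a monoidal equivalence $\HK\simeq\Hmon$. It sends $E_s$ to $T_s$ and identifies pure $K$-motives with tilting perverse sheaves.
\end{theorem*}

For reductive groups and rational coefficients, an equivalence of the underlying categories was first obtained in \cite{Ebe22,Tay23}.

From \cite{EE24} we use only the definitions of the two sides. We take for granted the sheaf formalisms in which these definitions are made, basic equivariant $K$-theory and the structure theory of Kac--Moody groups. The remaining inputs are the identity \eqref{eq:lusztig}, the freeness of finitely generated projective $R$-modules \cite{Swa78}, and a universal property from \cite{HA}.

\subsection{Structure}
Section~\ref{sec:prelim} contains two elementary lemmas on bimodules, and Section~\ref{sec:abstract} the recognition theorem. Its axioms are checked for $K$-motives in Section~\ref{sec:K} and for monodromic sheaves in Section~\ref{sec:mon}. Section~\ref{sec:main} concludes. The appendix treats the standard passage from an additive category to its bounded complexes.

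\subsection{Notations}
Stable categories are $\infty$-categories, and monoidal products on them are exact in each variable. We write $\Map$ for mapping spectra, $\Hom$ for their $\pi_0$ and $\mathrm h\Hh$ for the homotopy category of $\Hh$. A set of objects \emph{generates} $\Hh$ if no proper stable subcategory contains it. For an additive category $\Aa$, the stable category $\Ch^b(\Aa)$ has homotopy category $\mathrm K^b(\Aa)$. All functors on sheaves are derived.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Kac--Moody groups and Soergel bimodules}\label{sec:prelim}

\subsection{Root data and groups}\label{sec:groups}
Let $\Dd=(X,\{\alpha_s\}_{s\in S},\{\alpha_s^\vee\}_{s\in S})$ be a Kac--Moody root datum with Coxeter system $(W,S)$. Throughout, we assume that $\Dd$ is
\begin{enumerate}
\item \emph{free}: the $\alpha_s$ are linearly independent, so that $W$ acts faithfully on $X$, and
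\item \emph{of simply-connected type}: for each $s$ there is $\varpi\in X$ with $\langle\varpi,\alpha_s^\vee\rangle=1$.
\end{enumerate}
The dual datum $\widehat\Dd$ has the same Coxeter system. A product $xy$ in $W$ is \emph{reduced} if $\ell(xy)=\ell(x)+\ell(y)$.

Let $G\supset B=TU$ be the Kac--Moody group of $\Dd$ or of $\widehat\Dd$. We use the following standard facts, see \cite{Kum02}. The flag variety $G/B$ is the disjoint union of the cells $BwB/B\cong\A^{\ell(w)}$, and the cells with $\ell(w)\le n$ form a projective variety $(G/B)_{\le n}$. For $P_s=B\sqcup BsB$ we have $P_s/B\cong\PP^1$. If $xy$ is reduced, multiplication gives an isomorphism
\begin{equation}\label{eq:bruhat}
BxB\times^BByB\xrightarrow{\ \sim\ }BxyB.
\end{equation}
The opposite unipotent group $U^-$ embeds into $G/B$ as an open subset. We write $x_s(a)\in U$ and $y_s(a)\in U^-$ for the simple root subgroups. There is a homomorphism $\chi\colon U^-\to\mathbb G_a$ with $\chi(y_s(a))=a$ for all $s$.

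\subsection{$K$-theory Soergel bimodules}
Let $R=\Z[X]$ and $d_s=1-e^{\alpha_s}$. We denote by $\BSBim$ the category of finite direct sums of tensor products of the $R$-bimodules $R\otimes_{R^s}R$, and by $\SBim$ its closure under direct summands, see \cite{Ebe22}. Let $R_w$ be the left module $R$ with the right action $m\cdot f=w(f)m$. Then $R_x\otimes_RR_y\cong R_{xy}$.

Each of the two assumptions on $\Dd$ enters through one lemma.

\begin{lemma}\label{lem:homzero}
If $w\ne e$, every bimodule map $R_w\to R$ is zero.
\end{lemma}
\begin{proof}
The image $m$ of $1$ satisfies $(w(f)-f)m=0$ for all $f\in R$. Now $R$ is a domain on which $w$ acts nontrivially.
\end{proof}

\begin{lemma}\label{lem:rankonebimodule}
Let $0\to R\xrightarrow{\eta}N\xrightarrow{\pi}R_s\to0$ be an exact sequence of bimodules. Suppose that there is a surjective bimodule map $\varepsilon\colon N\to R$ with $\varepsilon\eta(R)=(d_s)$. Then $N\cong R\otimes_{R^s}R$.
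\end{lemma}
\begin{proof}
We identify both bimodules with
$$N_s=\{(f,g)\in R\oplus R_s\mid f\equiv g\bmod d_s\}.$$
Choose $\varpi$ with $\langle\varpi,\alpha_s^\vee\rangle=1$. The element $e^\varpi-e^{s\varpi}$ generates $(d_s)$, so it divides $f-s(f)$ for all $f\in R$. Hence $f$ is uniquely of the form $f_0+f_1e^\varpi$ with $f_0,f_1\in R^s$, namely with $f_1=(f-s(f))/(e^\varpi-e^{s\varpi})$. The bimodule map $f\otimes g\mapsto(fg,fs(g))$ therefore sends a left basis of $R\otimes_{R^s}R$ to the left basis $(1,1),(e^\varpi,e^{s\varpi})$ of $N_s$.

Next, every unit of $R/(d_s)=\Z[X/\Z\alpha_s]$ is of the form $\pm e^\lambda$. Indeed, since $\langle\alpha_s,\alpha_s^\vee\rangle=2$, this ring is either a Laurent polynomial ring $R'$ over $\Z$, where the claim is clear, or it is $R'[\sigma]/(\sigma^2-1)$. If $p+q\sigma$ is a unit of the latter, then $p+q$ and $p-q$ are signed monomials which agree modulo $2$. So $p=0$ or $q=0$, and the claim follows.

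The map $\varepsilon$ induces a surjection $R_s=N/\eta(R)\to R/(d_s)$, which sends $1$ to a unit $\pm e^\lambda$. After multiplying $\pi$ by $\pm e^\lambda$, we obtain a map $(\varepsilon,\pi)\colon N\to N_s$. It maps $\eta(R)$ bijectively onto $(d_s)\oplus0$ and induces the identity on the quotients $R_s$. Hence it is an isomorphism.
\end{proof}

\section{Soergel description of abstract Hecke categories}\label{sec:abstract}

\subsection{The axioms}
\begin{definition}\label{def:hecke}
An \emph{abstract Hecke category} is a small stable monoidal category $(\Hh,*)$ with objects $\Delta_w$ for $w\in W$ and $C_s$ for $s\in S$, where $\Delta_e$ is the unit, and with a ring isomorphism $\End(\Delta_e)=R$, subject to the following axioms.
\begin{enumerate}
\item[(H1)] The $\Delta_w$ generate $\Hh$, and $\Delta_x*\Delta_y\cong\Delta_{xy}$ if $xy$ is reduced.
\item[(H2)] $\Hom(\Delta_w,\Delta_e[n])=0$ unless $w=e$ and $n=0$.
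\item[(H3)] Each $\Delta_s$ has a two-sided inverse $\nabla_s$, and there are cofiber sequences
$$\Delta_s\to C_s\xrightarrow{\varepsilon}\Delta_e\quad\text{and}\quad\Delta_e\xrightarrow{\eta}C_s\to\nabla_s$$
such that $\varepsilon\eta\in R$ generates the ideal $(d_s)$.
\item[(H4)] There is a triangulated category $\Mm$ with a left action $(A,M)\mapsto A\cdot M$ of the monoidal category $\mathrm h\Hh$, exact in each variable, and an object $O\in\Mm$ such that
\begin{enumerate}
\item[(a)] $R=\End(\Delta_e)\to\End(O)$ is bijective and $\Hom(O,O[1])=0$, and
\item[(b)] for each $s$ there is an isomorphism $\Delta_s\cdot O\cong O$ which identifies the endomorphism $\Delta_s\cdot f$ with $s(f)$ for all $f\in R=\End(O)$.
\end{enumerate}
\end{enumerate}
\end{definition}

Axiom (H4) concerns ordinary categories only. An action is a bifunctor with a natural associativity isomorphism satisfying the pentagon axiom, such that the unit acts by an equivalence \cite[Section 7.1]{EGNO15}.

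Fix an abstract Hecke category $\Hh$. Let $\HBS\subset\Hh$ be the full subcategory of finite direct sums of products $C_{s_1}*\dots*C_{s_n}$ with $n\geq0$.

\subsection{Flags}
By (H1) and (H3), every $\Delta_w$ is invertible. Let $\nabla_w$ be the inverse of $\Delta_{w^{-1}}$, so that $\nabla_x*\nabla_y\cong\nabla_{xy}$ if $xy$ is reduced. An object has a \emph{$\Delta$-flag} if it is a finite iterated extension of objects $\Delta_w$, without shifts. We define \emph{$\nabla$-flags} likewise.

\begin{lemma}\label{lem:flags}
If $A$ has a $\Delta$-flag and $N\in\HBS$, then $A*N$ has a $\Delta$-flag. The same holds for $\nabla$-flags. In particular, the objects of $\HBS$ have both flags.
\end{lemma}
\begin{proof}
It suffices to treat $\Delta_x*C_s$ and $\nabla_x*C_s$. Multiplying the appropriate sequence in (H3) by $\Delta_x$ or $\nabla_x$ gives cofiber sequences
\begin{align*}
\Delta_{xs}&\to\Delta_x*C_s\to\Delta_x, & \nabla_x&\to\nabla_x*C_s\to\nabla_{xs} &&\text{if }xs>x,\\
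\Delta_{x}&\to\Delta_x*C_s\to\Delta_{xs}, & \nabla_{xs}&\to\nabla_x*C_s\to\nabla_{x} &&\text{if }xs<x.\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem:closed}
This proof uses only (H3) and the isomorphisms in (H1). It also shows that $\Delta_x*\Delta_s$ lies in the stable subcategory generated by $\Delta_x$ and $\Delta_{xs}$. So if objects $\Delta_w$ of some larger monoidal category have these two properties, the stable subcategory they generate is closed under $*$ and contains $C_s$ and $\nabla_s$.
\end{remark}

\subsection{The functor $\V$}
Let $\Ff\subset\mathrm h\Hh$ be the full subcategory of objects $A$ for which $A\cdot O$ is a finite direct sum of copies of $O$. It is closed under $*$. For $A\in\Ff$ we define the bimodule
$$\V(A)=\Hom_\Mm(O,A\cdot O),\qquad f\phi g=(A\cdot g)\circ\phi\circ f\quad\text{for }f,g\in R.$$

\begin{lemma}\label{lem:V}
\begin{enumerate}
\item The functor $\V$ from $\Ff$ to $R$-bimodules is monoidal.
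\item The category $\Ff$ is closed under extensions, and $\V$ sends cofiber sequences with terms in $\Ff$ to short exact sequences.
\item The objects $\Delta_w$, $\nabla_w$ and $C_s$ lie in $\Ff$. We have $\V(\Delta_w)\cong\V(\nabla_w)\cong R_w$ and $\V(C_s)\cong R\otimes_{R^s}R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map
$$\V(A)\otimes_R\Hom(O,M)\to\Hom(O,A\cdot M),\qquad\phi\otimes\psi\mapsto(A\cdot\psi)\circ\phi,$$
is bijective for $M=O$, and hence for $M=A'\cdot O$ with $A'\in\Ff$. This gives isomorphisms $\V(A)\otimes_R\V(A')\cong\V(A*A')$. They are associative and compatible with $\V(\Delta_e)=R$ because $\Mm$ is a module category.

(2) Let $A'\to A\to A''$ be a cofiber sequence with $A',A''\in\Ff$. The triangle $A'\cdot O\to A\cdot O\to A''\cdot O$ splits, since $\Hom(O,O[1])=0$.

(3) Axiom (H4b) says that $\Delta_s\cdot O\cong O$ and $\V(\Delta_s)\cong R_s$. The statements on $\Delta_w$ and $\nabla_w$ follow by taking products and inverses. For $C_s$, apply $\V$ to (H3) and use Lemma~\ref{lem:rankonebimodule}.
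\end{proof}

\subsection{The recognition theorem}
\begin{theorem}\label{thm:recognition}
The functor $\V$ restricts to a monoidal equivalence $\HBS\to\BSBim$. This extends to a monoidal equivalence of stable categories
$$\Hh\xrightarrow{\ \sim\ }\Ch^b(\BSBim)$$
which sends $C_s$ to $R\otimes_{R^s}R$.
\end{theorem}
\begin{proof}
Call a pair $(A,N)$ of objects of $\Ff$ \emph{good} if $\Hom(A,N[n])=0$ for $n\ne0$ and
$$\V\colon\Hom(A,N)\to\Hom_{R\otimes R}(\V(A),\V(N))$$
is bijective. We make two observations.

First, good pairs are closed under extensions in either variable. The vanishing condition is clearly preserved. It makes the three groups $\Hom(A,N)$ attached to an extension into a short exact sequence. The corresponding groups of bimodule maps form a left exact sequence by Lemma~\ref{lem:V}(2). As $\V$ is bijective on the outer terms, it is bijective in the middle.

Second, $(A,N)$ is good if and only if $(\Delta_w*A,\Delta_w*N)$ is good. Indeed, $\V$ intertwines the equivalences $\Delta_w*-$ and $R_w\otimes_R-$.

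Now the pairs $(\Delta_w,\Delta_e)$ are good by (H2), (H4a) and Lemma~\ref{lem:homzero}. Hence so are the pairs $(\Delta_e,\nabla_w)$, and hence so is $(\Delta_e,N')$ whenever $N'$ has a $\nabla$-flag. Let $N\in\HBS$. By Lemma~\ref{lem:flags} we may take $N'=\nabla_{w^{-1}}*N$, so $(\Delta_w,N)$ is good for all $w$. Therefore $(A,N)$ is good whenever $A$ has a $\Delta$-flag, and in particular for all $A\in\HBS$.

Together with Lemma~\ref{lem:V}, this proves the first statement. The stable subcategory generated by $\HBS$ is closed under $*$ and contains $\Delta_e$ and all $\Delta_s$, so it equals $\Hh$. The second statement thus follows from Proposition~\ref{prop:envelope}.
\end{proof}

\begin{corollary}\label{cor:retract}
An object $A\in\Hh$ with a $\Delta$-flag and a $\nabla$-flag is a retract of an object of $\HBS$.
\end{corollary}
\begin{proof}
Let $N\in\HBS$ and $n\neq0$. We have just seen that $\Hom(A,N[n])=0$. Also $\Hom(N,A[n])=0$, because $\Hom(N,\nabla_w[n])=\Hom(\Delta_{w^{-1}}*N,\Delta_e[n])$ vanishes by Lemma~\ref{lem:flags} and (H2). Write $A$ as a bounded complex with terms $A^i\in\HBS$ and consider its stupid truncations. Since $\Hom(A,A^{<0})=0$, the identity factors as $A\to A^{\ge0}\to A$. Since $\Hom(A^{>0},A)=0$, the second map factors through $A^0$.
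\end{proof}

\section{Soergel description of $K$-motives}\label{sec:K}
In this section $G$ is the Kac--Moody group of $\Dd$ over an algebraically closed field of characteristic zero.

\subsection{The Hecke category}
Let $\DK$ denote reduced $K$-motives. They are constructed for quotient stacks in \cite{Hoy17,Hoy20} and \cite[Section 2]{Ebe24}, following \cite{ES23}. On ind-pro-stacks such as $B\bs G/B$ they are defined by passing to the limit \cite[Section 3]{EE24}. Besides base change, the projection formula and the localization sequences, we use the following basic properties, see \cite[Sections 2 and 3.1]{Ebe24} and \cite{Hoy17}.
\begin{enumerate}
\item[(K1)] If $f$ is smooth, then $f^!\cong f^*$. If $f$ is an affine bundle, then the counit $f_!f^!\to\id$ is invertible.
\item[(K2)] On a smooth stack, $\End(\un)$ is the ring $K_0$ of the stack, compatibly with pullback. On $\pt/B$, the spectrum $\Map(\un,\un)$ is $R$, concentrated in degree zero.
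\end{enumerate}

Let $\Xx=B\bs G/B$, with its two projections $q_1,q_2\colon\Xx\to\pt/B$. The stack $B\bs G\times^BG/B=\Xx\times_{q_2,q_1}\Xx$ has projections $p_1,p_2$ and a multiplication map $m$ to $\Xx$. Convolution on $\DK(\Xx)$ is given by
$$A*A'=m_!(p_1^*A\otimes p_2^*A').$$
Let $i_w$ be the inclusion of $B\bs BwB/B$, and put $\Delta_w=i_{w,!}\un$ and $\nabla_s=i_{s,*}\un$. Let $E_s$ be the pushforward of $\un$ from the closed substack $B\bs P_s/B$.

\begin{definition}[\cite{EE24}]
The category $\HK\subset\DK(\Xx)$ is the stable subcategory generated by the $\Delta_w$. An object is \emph{pure} if it is a retract of a finite sum of products $E_{s_1}*\dots*E_{s_n}$.
\end{definition}

\subsection{Rank one calculations}
\begin{lemma}\label{lem:Krankone}
The objects $\Delta_s$, $\nabla_s$ and $C_s=E_s$ satisfy \textup{(H3)}.
\end{lemma}
\begin{proof}
We may replace $G$ by $P_s$. Then $q_1$, $p_2$ and $m$ are $\PP^1$-bundles. Since $i_e$ is a section of $q_1$, we have $i_e^!\un\cong i_e^!q_1^!\un=\un$. So the two localization sequences of $\un$ have the form required in (H3).

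Apply $\Hom(E_s,-)$ to the second sequence and use (K2). The image of $\eta\circ-$ is the kernel of the restriction $K_0^T(\PP^1)\to K_0^T(\A^1)$ to the open cell. This kernel is spanned over $R$ by the structure sheaf of the closed cell, whose restriction to that point is $1-e^{\pm\alpha_s}$, see \cite[Chapter 5]{CG97}. The map $\varepsilon\circ-$ is the restriction to that point. Hence $\varepsilon\eta$ generates $(d_s)$.

It remains to prove invertibility. The restriction $f$ of $m$ to $B\bs BsB\times^BP_s/B$ is an $\A^1$-bundle, and $\Delta_s*\nabla_s=f_!p_2^*\nabla_s$. Over the closed cell we have $p_2^*\nabla_s=\un$, so the result is $f_!\un\cong\un$ by (K1). Over the open cell, the locus where $p_2$ lands in the closed cell is a section $\sigma$ of $f$. By smooth base change, $p_2^*\nabla_s$ is there the cofiber of the counit $\sigma_!\sigma^!f^!\un\to f^!\un$. In
$$f_!\sigma_!\sigma^!f^!\un\to f_!f^!\un\to\un$$
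the second map is invertible by (K1), and the composite is invertible since $f\sigma=\id$. So the first map has zero cofiber. Thus $\Delta_s*\nabla_s\cong\Delta_e$. Inversion on $P_s$ reverses convolution and preserves $\Delta_s$ and $\nabla_s$, so also $\nabla_s*\Delta_s\cong\Delta_e$.
\end{proof}

\subsection{The module of rank one}
\begin{theorem}\label{thm:K}
The category $\HK$ is an abstract Hecke category with $C_s=E_s$.
\end{theorem}
\begin{proof}
Axiom (H1) follows from \eqref{eq:bruhat} by base change, and (H3) is Lemma~\ref{lem:Krankone}. By Remark~\ref{rem:closed}, $\HK$ is closed under convolution. We have $\Map(\Delta_w,\Delta_e)=\Map(i_e^*\Delta_w,\un)$, so (K2) gives (H2) and $\End(\Delta_e)=R$.

For (H4), take $\Mm=\mathrm h\DK(\pt/B)$ and $O=\un$. The groupoid $\Xx\rightrightarrows\pt/B$ acts on its stack of objects. This gives the usual action by kernels,
$$A\cdot M=q_{1,!}(A\otimes q_2^*M),$$
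whose associativity comes from the base change $p_{1,!}p_2^*\cong q_2^*q_{1,!}$. Condition (a) holds by (K2). The stack $B\bs BsB/B$ is the classifying stack of $B\cap sBs^{-1}$. On the maximal torus of this group, $q_1$ and $q_2$ differ by $s$. Hence $q_2^*f=q_1^*s(f)$ as endomorphisms of $\un$ on this stack, for all $f\in R$. Moreover $q_1$ restricts to an $\A^1$-bundle on it, so that $q_{1,!}q_1^*\cong\id$ by (K1). This proves (b).
\end{proof}

\section{Soergel description of monodromic sheaves}\label{sec:mon}
In this section $G\supset B=TU$ denotes the complex Kac--Moody group of the dual datum $\widehat\Dd$, with its analytic topology. So $\pi_1(T)=X$, and the $\alpha_s\colon\C^\times\to T$ are the simple coroots. Let $r=\dim T$.

\subsection{The Hecke category}
We work with complexes of sheaves of abelian groups, see \cite{KS90}. We write $A(f(y))$ for the pullback of $A$ along a map $y\mapsto f(y)$, and $\int_y$ for the $!$-pushforward along the projection which forgets the variable $y$. Base change and the projection formula allow us to substitute variables, to integrate in any order, and to pull out factors that do not depend on $y$. We will use twice that
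\begin{equation}\label{eq:interval}
\Gamma_c([0,1),L)=0\quad\text{for every locally constant complex }L.
\end{equation}

Let $\exp\colon\mathfrak t\to T$ be the universal cover and $\delta=\exp_!\Z[r]$. Deck transformations give $\Map(\delta,\delta)=R$, and $\Map(\delta,-)$ identifies locally constant complexes on $T$ with complexes of $R$-modules. Let $\Mm$ be the triangulated category of those which correspond to perfect complexes. It is generated by $\delta$, since finitely generated projective modules over $R=\Z[X]$ are free \cite{Swa78}. Up to isomorphism, $\delta$ is invariant under translations and automorphisms of $T$. Since $\mathfrak t\cong\R^{2r}$, there is a natural isomorphism
\begin{equation}\label{eq:unit}
\int_{t'}\delta(tt'^{-1})\otimes M(t')[r]\cong\int_{\xi\in\mathfrak t}M(\exp(-\xi)t)[2r]\cong M(t)\quad\text{for }M\in\Mm.
\end{equation}

Fix lifts $\dot w\in N_G(T)$, where $\dot e=1$ and $\dot s$ is the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in\mathrm{SL}_2$. Define $\nu_w\colon BwB\to T$ by $g\in U\nu_w(g)\dot wU$. Then $\nu_w^*$ identifies sheaves on $T$ with sheaves on $U\bs BwB/U$. Let $i_w$ be the inclusion of this stratum into $U\bs G/U$, and put
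$$L_w=\nu_w^*\delta[\ell(w)],\qquad\Delta_w=i_{w,!}L_w,\qquad\nabla_s=i_{s,*}L_s.$$
The constructible monodromic sheaves of \cite{EE24} are the sheaves which are locally constant along $T$-orbits and have perfect stalks over $R$. In our notation, the definition reads as follows.

\begin{definition}[\cite{EE24}]
The category $\Hmon$ consists of the sheaves $A$ on $U\bs G/U$, supported on finitely many strata, with $i_w^*A\in\nu_w^*\Mm$ for all $w$. Its monoidal product, with unit $\Delta_e$, is
$$(A*A')(g)=\int_{hU\in G/U}A(h)\otimes A'(h^{-1}g)[r].$$
\end{definition}

\begin{lemma}\label{lem:monH12}
The objects $\Delta_w\in\Hmon$ satisfy \textup{(H1)} and \textup{(H2)}.
\end{lemma}
\begin{proof}
They generate by the localization sequences, since $\delta$ generates $\Mm$. Axiom (H2) holds since $\Map(\Delta_w,\Delta_e)=\Map(i_e^*\Delta_w,L_e)$.

Let $xy$ be reduced. Then $\Delta_x*\Delta_y$ vanishes outside $BxyB$. By \eqref{eq:bruhat}, the map $BxB\times^UByB\to BxyB$ is a $T$-torsor. Via $(\nu_x,\nu_y)$ it is the base change along $\nu_{xy}$ of the map $T\times T\to T$, $(t,t')\mapsto t\,x(t')\,\nu_{xy}(\dot x\dot y)$. So $i_{xy}^*(\Delta_x*\Delta_y)\cong L_{xy}$ by \eqref{eq:unit} and the invariance of $\delta$.
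\end{proof}

\subsection{Rank one calculations}\label{sec:rankone}
\begin{lemma}\label{lem:monrankone}
\begin{enumerate}
\item We have $i_{e,*}i_e^*\nabla_s\cong\cofib(d_s\colon\Delta_e\to\Delta_e)$.
\item We have $\Delta_s*\nabla_s\cong\Delta_e\cong\nabla_s*\Delta_s$.
\item There is an object $T_s$ with cofiber sequences $\Delta_s\to T_s\xrightarrow{\varepsilon}\Delta_e$ and $\Delta_e\xrightarrow{\eta}T_s\to\nabla_s$. For any such object, $\varepsilon\eta$ generates $(d_s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $(t,a)\mapsto ty_s(a)U$ identifies $T\times\C$ with an open neighborhood of $B/U=\{a=0\}$ in $P_s/U$. For $a\ne0$, a computation in $\mathrm{SL}_2$ gives
$$y_s(a)=x_s(a^{-1})\,\alpha_s(a)^{-1}\dot s\,x_s(a^{-1}).$$
So $\nabla_s(ty_s(a))$ is the $*$-extension of $\delta(t\alpha_s(a)^{-1})[1]$ across $a=0$. Equivalently, we extend the latter to a locally constant complex on $T\times S^1\times[0,\infty)$ and push forward along the proper map to $T\times\C$ given by polar coordinates. The restriction to $a=0$ is therefore
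$$\int_{u\in S^1}\delta(t\alpha_s(u)^{-1})[1]\cong\cofib(1-e^{\pm\alpha_s}\colon\delta\to\delta),$$
because the monodromy around $S^1$ is $e^{\pm\alpha_s}$. This proves (1). By \eqref{eq:interval}, the same description shows that
\begin{equation}\label{eq:radial}
\int_{a\in\C}\nabla_s(ty_s(a))=0.
\end{equation}

(2) The product $\Delta_s*\nabla_s$ is supported on $P_s$ and is given by an integral over $hU\in BsB/U\cong T\times\C$. For $g\in T\dot s$, parametrize this space by $h=gy_s(-a)t^{-1}$. Then $\nu_s(h)$ does not depend on $a$, and $h^{-1}g=ty_s(a)$. So the stalk at $g$ vanishes by \eqref{eq:radial}. For $g\in T$, use $h=x_s(a)t\dot s$ instead. Then $\nu_s(h)=t$ and $\nu_s(h^{-1}g)=s(t^{-1}g)\alpha_s(-1)$. Hence the restriction to $T$ is
$$\int_{t,a}\delta(t)\otimes\delta(t^{-1}g)[r+2]\cong\delta(g).$$
Thus $\Delta_s*\nabla_s\cong\Delta_e$. The other order follows by applying inversion on $P_s$.

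(3) By (1) there is a cofiber sequence $\Delta_s\to\nabla_s\to\cofib(d_s)$. The fiber product of $\nabla_s$ and $\Delta_e$ over $\cofib(d_s)$ has both sequences. For any object with both sequences, $i_e^*\varepsilon$ is invertible, so $\cofib(\varepsilon\eta)\cong i_{e,*}i_e^*\nabla_s$. By (1), the $R$-modules $R/(\varepsilon\eta)$ and $R/(d_s)$ are isomorphic, so the two ideals agree.
\end{proof}

The tilting sheaf $T_s$ of \cite{EE24} is characterized by these two sequences, so (H3) holds with $C_s=T_s$. Only (H4) is left.

\subsection{The totally nonnegative monoid}
Let $Z\subset U^-$ be the submonoid generated by the sets $Z_s=y_s(\R_{>0})$. If $s\neq s'$ and $ss'$ has finite order $m$, then
\begin{equation}\label{eq:lusztig}
Z_sZ_{s'}Z_s\cdots=Z_{s'}Z_sZ_{s'}\cdots\qquad(m\text{ factors on each side}).
\end{equation}
This identity takes place in a reductive Levi subgroup of semisimple rank two. It is due to Lusztig \cite[2.7]{Lus94}, and explicit formulas for all types are in \cite[Theorem 3.1]{BZ97}. For $m=3$ it comes from
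$$y_s(a)\,y_{s'}(b)\,y_s(c)=y_{s'}\Bigl(\frac{bc}{a+c}\Bigr)\,y_s(a+c)\,y_{s'}\Bigl(\frac{ab}{a+c}\Bigr).$$
Any two reduced words for $w$ are related by braid moves. So the set $Z_w=Z_{s_1}\cdots Z_{s_n}$ does not depend on the reduced word $w=s_1\cdots s_n$. Let $Z_{\le n}$ be the union of the $Z_w$ with $\ell(w)\le n$.

\begin{lemma}\label{lem:monoid}
\begin{enumerate}
\item We have $Z\cap BwB=Z_w$, and this space is homeomorphic to $\R^{\ell(w)}$.
\item The space $Z_{\le n}$ is closed in $U^-\cap(G/B)_{\le n}$, and the map
$$Z_{\le n}\times Z_{\le n}\to Z_{\le 2n}\times(G/B)_{\le n},\qquad(z_1,z_2)\mapsto(z_1z_2,z_1B),$$
is a closed embedding.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $Z_sZ_w=Z_{sw}$ if $sw>w$. Otherwise $w$ has a reduced word starting with $s$, and $Z_sZ_w=Z_w$. So $Z$ is the union of the $Z_w$. By \eqref{eq:bruhat}, for a reduced word the map $(a_i)\mapsto y_{s_1}(a_1)\cdots y_{s_n}(a_n)B$ is an open embedding $(\C^\times)^n\to BwB/B$. Both claims follow.

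(2) For each of the finitely many words of length $n$, the same formula gives a map $\R_{\ge0}^n\to U^-\cap(G/B)_{\le n}$. Its composite with $\chi$ is the proper function $\sum a_i$, so the map is proper. The images of these maps have union $Z_{\le n}$. Hence $Z_{\le n}$ is closed and $\chi\colon Z_{\le n}\to\R_{\ge0}$ is proper. As $\chi(z_1z_2)=\chi(z_1)+\chi(z_2)$, the map in the statement is proper. It is injective since $U^-\to G/B$ is.
\end{proof}

All integrands below are supported on a finite stage of $Z=\bigcup_nZ_{\le n}$ and of $G/U$. So the integrals are taken over locally compact spaces of finite dimension.

\subsection{The module of rank one}
For $A\in\Hmon$ and $M\in\Mm$ we define a sheaf on $T$ by
$$(A\cdot M)(t)=\int_{z\in Z,\ t'\in T}A(tzt'^{-1})\otimes M(t')[r].$$
The shifts by $r$ here and in the definition of $*$ are a normalization. Both disappear if each $A\in\Hmon$ is replaced by $A[r]$.

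\begin{lemma}\label{lem:standardaction}
There is a natural isomorphism $\Delta_w\cdot M\cong w_!M$, where $w$ is viewed as an automorphism of $T$. In particular, $A\cdot M\in\Mm$ for all $A\in\Hmon$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:monoid}(1), the sheaf $\Delta_w(tzt'^{-1})$ is extended by zero from $z\in Z_w$, where it equals $\delta(t\,\nu_w(z)\,w(t')^{-1})[\ell(w)]$. Since $Z_w$ is contractible and $\delta$ is locally constant, we may drop the factor $\nu_w(z)$. Integration over $Z_w\cong\R^{\ell(w)}$ then cancels the shift by $\ell(w)$, and we conclude by \eqref{eq:unit}.
\end{proof}

We now construct the associativity map. On the space of all $(t,z,hU,t'')\in T\times Z\times G/U\times T$, consider the sheaf
$$F=A(th)\otimes A'(h^{-1}zt''^{-1})\otimes M(t'')[2r].$$
Its integral over $z$, $hU$ and $t''$ is $(A*A')\cdot M$. Let
$$Y=\{(z_1z_2,hU)\mid z_1,z_2\in Z,\ hB=z_1B\}\subset Z\times G/U.$$
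By Lemma~\ref{lem:monoid}(2), the condition $(z,hU)\in Y$ cuts out a closed subset of the support of $F$. On it we have coordinates $z=z_1z_2$ and $h=z_1t'^{-1}$, in which $F$ becomes
$$A(tz_1t'^{-1})\otimes A'(t'z_2t''^{-1})\otimes M(t'')[2r].$$
The integral of this sheaf is $A\cdot(A'\cdot M)$. So restriction to $Y$ defines a natural map
$$\mu_{A,A'}\colon(A*A')\cdot M\to A\cdot(A'\cdot M).$$
It satisfies the pentagon identity
\begin{equation}\label{eq:pentagon}
\mu_{A,A'}\circ\mu_{A*A',A''}=(A\cdot\mu_{A',A''})\circ\mu_{A,A'*A''}.
\end{equation}
Indeed, for either bracketing, $(A*A'*A'')\cdot M$ is the integral of
$$A(th)\otimes A'(h^{-1}k)\otimes A''(k^{-1}zt''^{-1})\otimes M(t'')[3r]$$
over $z$, $hU$, $kU$ and $t''$. Both sides of \eqref{eq:pentagon} are the restriction, in two steps, to the closed subset where $z=z_1z_2z_3$, $hB=z_1B$ and $kB=z_1z_2B$ for some $z_1,z_2,z_3\in Z$.

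\begin{proposition}\label{prop:action}
The map $\mu_{A,A'}$ is an isomorphism for all $A,A'\in\Hmon$ and $M\in\Mm$.
\end{proposition}
\begin{proof}
Call $(A,A')$ \emph{admissible} if $\mu_{A,A'}$ is invertible for all $M$. This means that the integral of $F$ over the complement of $Y$ vanishes. The condition is preserved by shifts and cofibers in either variable.

\emph{Step 1. If $xy$ is reduced, then $(\Delta_x,\Delta_y)$ is admissible.} At a point where $F$ has a nonzero stalk, we have $h\in BxB$ and $h^{-1}z\in ByB$. So $z$ lies in $Z\cap BxyB=Z_xZ_y$, say $z=z_1z_2$ with $z_1\in Z_x$ and $z_2\in Z_y$. Then $hB=z_1B$ by \eqref{eq:bruhat}. Hence $F$ vanishes outside $Y$.

\emph{Step 2. The pair $(\Delta_s,\Delta_s)$ is admissible.} Fix $t$, $t''$ and $hU$. By base change, it suffices to show that the integral of $F$ over $\{z\mid(z,hU)\notin Y\}$ vanishes. We may assume that $h\in BsB$. Then $F$ is supported on the half-line $Z\cap P_s=\{y_s(b)\mid b\ge0\}$. Identify $P_s/B$ with $\C\cup\{\infty\}$ so that $y_s(b)B$ corresponds to $b$, and let $a\ne0$ be the point corresponding to $hB$. On the half-line, $F$ is locally constant away from $b=a$. Moreover, $(y_s(b),hU)\in Y$ if and only if $a$ is real and $0<a\le b$. So we integrate over
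$$b\in[0,a)\ \text{ if }a\in\R_{>0},\qquad b\in[0,\infty)\ \text{ otherwise.}$$
In both cases this is a half-open interval which does not contain $a$. The integral vanishes by \eqref{eq:interval}.

\emph{Step 3. All pairs are admissible.} Suppose that $(A,A')$ and $(A',A'')$ are admissible. By \eqref{eq:pentagon}, the pair $(A*A',A'')$ is then admissible if and only if $(A,A'*A'')$ is. Apply this to $(\Delta_s,\Delta_s,\Delta_v)$ with $sv>v$. By Remark~\ref{rem:closed}, the object $\Delta_s*\Delta_s$ lies in the stable subcategory generated by $\Delta_e$ and $\Delta_s$. So $(\Delta_s*\Delta_s,\Delta_v)$ is admissible by Step 1, and hence so is $(\Delta_s,\Delta_{sv})$. Together with Step 1, this shows that every pair with first entry $\Delta_s$ is admissible. By \eqref{eq:pentagon} again, if $(A',A'')$ is admissible, then so is $(\Delta_s*A',A'')$. Induction on $\ell(w)$ now covers all pairs $(\Delta_w,A'')$, which suffices.
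\end{proof}

\begin{theorem}\label{thm:mon}
The category $\Hmon$ is an abstract Hecke category with $C_s=T_s$.
\end{theorem}
\begin{proof}
Axioms (H1)--(H3) are Lemmas~\ref{lem:monH12} and~\ref{lem:monrankone}. By Proposition~\ref{prop:action}, \eqref{eq:pentagon} and the case $w=e$ of Lemma~\ref{lem:standardaction}, we have defined an action on $\Mm$. Take $O=\delta$. For $A$ supported on $B$, \eqref{eq:unit} gives $A\cdot\delta\cong A|_T$, naturally in $A$. Since $\Map(\delta,\delta)=R$, this proves (H4a). The action of $s$ on $\mathfrak t$ gives an isomorphism $s_!\delta\cong\delta$, which takes the deck transformation $e^\lambda$ to $e^{s\lambda}$. So (H4b) follows from Lemma~\ref{lem:standardaction}.
\end{proof}

\subsection{Tilting sheaves}
It remains to describe the retracts of objects of $\HBS\subset\Hmon$ geometrically. We use the perverse $t$-structure glued from the strata, normalized so that each $L_w$ is perverse. A perverse sheaf is \emph{tilting} if it has a finite filtration with subquotients of the form $i_{w,!}L_w$ and another with subquotients of the form $i_{w,*}L_w$.

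\begin{proposition}\label{prop:tilting}
The tilting perverse sheaves are exactly the retracts of objects of $\HBS$.
\end{proposition}
\begin{proof}
We first show that the inverse $\nabla_w$ of $\Delta_{w^{-1}}$ is $i_{w,*}L_w$. For $x\ne w$, the set $Bw^{-1}BxB$ does not meet $B$, so
$$\Map(L_x,i_x^!\nabla_w)=\Map(\Delta_{w^{-1}}*\Delta_x,\Delta_e)=0.$$
Hence the locally constant complex $i_x^!\nabla_w$ vanishes, and $\nabla_w=i_{w,*}i_w^*\nabla_w$. Multiplying the maps $\Delta_s\to\nabla_s$ along a reduced word gives a map $\Delta_w\to\nabla_w$ whose cofiber is supported on strata of smaller length. So $i_w^*\nabla_w\cong L_w$.

By the definition of the $t$-structure, $\Delta_w$ lies in perverse degrees $\le0$ and $\nabla_w$ in degrees $\ge0$. So every $N\in\HBS$ is perverse, by Lemma~\ref{lem:flags}. By (H3), $\Delta_w$ is an iterated extension of objects $N[n]$ with $N\in\HBS$ and $n\le0$, and $\nabla_w$ of such objects with $n\ge0$. Hence $\Delta_w$ and $\nabla_w$ are perverse. Thus the tilting perverse sheaves are the objects with a $\Delta$-flag and a $\nabla$-flag. They are retracts of objects of $\HBS$ by Corollary~\ref{cor:retract}.

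Conversely, we have $\Hom(L_w,L_w[1])=0$. So $A$ has a $\Delta$-flag if and only if each $i_w^*A$ is a finite sum of copies of $L_w$, and a $\nabla$-flag if and only if each $i_w^!A$ is such a sum. These conditions hold on $\HBS$ by Lemma~\ref{lem:flags}. They pass to retracts because finitely generated projective $R$-modules are free.
\end{proof}

\section{Universal Koszul Duality}\label{sec:main}

\begin{theorem}[Eberhardt--Eteve]\label{thm:main}
Let $\Dd$ be a free Kac--Moody root datum of simply-connected type. There are monoidal equivalences of stable $\infty$-categories
$$\HK\simeq\Ch^b(\SBim)\simeq\Hmon$$
under which $E_s$, $R\otimes_{R^s}R$ and $T_s$ correspond. They identify pure $K$-motives, Soergel bimodules and tilting perverse sheaves.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:K} and~\ref{thm:mon}, Theorem~\ref{thm:recognition} applies to both Hecke categories. This gives the equivalences with $\BSBim$ in place of $\SBim$. The category $\Hmon$ is idempotent complete, since its defining conditions pass to retracts. Hence so is $\Ch^b(\BSBim)$, and the fully faithful monoidal functor $\Ch^b(\BSBim)\to\Ch^b(\SBim)$ is an equivalence. The Soergel bimodules correspond to the retracts of objects of $\HBS$ on both sides. These are the pure $K$-motives by definition, and the tilting perverse sheaves by Proposition~\ref{prop:tilting}.
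\end{proof}

\appendix
\section{Bounded Complexes}
The following statement is well known and is usually phrased in terms of weight complex functors, see \cite{Bon10,Aok20}. We include a proof which keeps track of a monoidal structure that need not be symmetric.

\begin{proposition}\label{prop:envelope}
Let $\Hh$ be a small stable monoidal category. Let $\Aa\subset\Hh$ be a full additive monoidal subcategory which generates $\Hh$, with $\Hom(A,A'[n])=0$ for all $A,A'\in\Aa$ and $n\ne0$. Then $\Aa$ is an ordinary monoidal category, and its identity extends to a monoidal equivalence $\Hh\simeq\Ch^b(\Aa)$.
\end{proposition}
\begin{proof}
The mapping spaces of $\Aa$ are discrete, which is the first claim. Let $\mathcal P$ be the category of additive functors from $\Aa^{\mathrm{op}}$ to spectra. It is the stabilization of the free cocompletion of $\Aa$ that respects finite sums. The mapping spectrum in $\mathcal P$ between $A,A'\in\Aa$ is $\Hom(A,A')$ in degree zero, see \cite[Section C.1.5]{SAG}. By \cite[Propositions 4.8.1.10 and 4.8.2.18]{HA}, $\mathcal P$ has a monoidal structure extending that of $\Aa$, and the inclusion of $\Aa$ extends to a colimit-preserving monoidal functor $\mathcal P\to\operatorname{Ind}(\Hh)$.

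By assumption, this functor is an equivalence on mapping spectra between objects of $\Aa$. So it is fully faithful on the stable subcategory $\mathcal P^b$ generated by $\Aa$, and it restricts to a monoidal equivalence $\mathcal P^b\simeq\Hh$. The monoidal category $\mathcal P^b$ depends only on $\Aa$. The same argument applied to $\Aa\subset\Ch^b(\Aa)$ gives $\mathcal P^b\simeq\Ch^b(\Aa)$.
\end{proof}

\end{document}
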